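\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[Second moment of degree three $L$-functions]{A short proof of a power
saving in the second moment of degree three $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a Hecke--Maass cusp form $F$ for $\mathrm{SL}(3,\bz)$, we give a short
proof of
$$\int_T^{2T}|L(F,1/2+it)|^2dt\ll_{F,\varepsilon}T^{7/5+\varepsilon},$$
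which contains Pal's bound $T^{3/2-3/32+\varepsilon}$. The argument does not
use the delta method, stationary phase, or cancellation in any Kloosterman sum.
\end{abstract}
\maketitle

\section{Introduction}
Fix a Hecke--Maass cusp form $F$ for $\mathrm{SL}(3,\bz)$. Write $A(m,n)$ for
its Fourier coefficients, scaled so that $A(1,1)=1$, and $L(F,s)$ for the
analytic continuation of $\sum_{n\ge1}A(1,n)n^{-s}$. Our subject is the mean
square
$$M_F(T)=\int_T^{2T}|L(F,1/2+it)|^2dt.$$
One expects $M_F(T)\ll T^{1+\varepsilon}$, while the mean value theorem for
Dirichlet polynomials gives $T^{3/2+\varepsilon}$. Pal \cite{Pa} was the first
to lower this exponent, and his main theorem states that
$M_F(T)\ll T^{3/2-3/32+\varepsilon}$. We give a short proof of that theorem, in
a slightly stronger form.

\begin{thm}\label{main}
For every Hecke--Maass cusp form $F$ for $\mathrm{SL}(3,\bz)$, every
$\varepsilon>0$ and all $T\ge1$,
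$$\int_T^{2T}|L(F,1/2+it)|^2dt\ll_{F,\varepsilon}
T^{\frac32-\frac1{10}+\varepsilon}\le T^{\frac32-\frac3{32}+\varepsilon}.$$
\end{thm}

In lower degree the mean square is known asymptotically, by the work of Hardy
and Littlewood \cite{HL} for $\zeta(s)$, of Ingham \cite{In} for $\zeta(s)^2$,
and of Good \cite{Go} for holomorphic cusp forms. For $\zeta(s)^3$, the exponent
$5/4$ follows from Heath-Brown's twelfth moment \cite{Hb}, but that argument
depends on the factorization of the $L$-function.

For cusp forms of degree three, Aggarwal, Leung and Munshi \cite{ALM} bounded
the mean square over short intervals, and both earlier treatments of $M_F(T)$
build on their method. One opens the square, applies the delta method to the
resulting shifted convolution sum, dualizes all three variables, and evaluates
the integral transforms by stationary phase. Pal continues with duality, two
more Poisson summations, a two-dimensional stationary phase analysis and Weil's
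bound. Dasgupta, Leung and Young \cite{DLY} continue with duality, one more
Poisson summation, stationary phase, an expansion in Dirichlet characters, and
bounds for twisted Kloosterman sums to prime and prime power moduli. Their proof
is the simpler of the two and the closest to ours. It gives the exponent $4/3$,
which is better than our $7/5$. What we offer is a simpler argument, and it
rests on two changes.

First, we do not open the square in $M_F(T)$. Plancherel's theorem and
Dirichlet's approximation theorem bound the mean square of a Dirichlet
polynomial by short mean squares of its additive twists (Lemma \ref{farey}).
This replaces the delta method, and one application of the Voronoi formula then
suffices.

Second, the character sum which appears after duality is essentially periodic
in the moduli, with a small period. A computation with $2\times2$ matrices shows
this for all moduli at once, coprime or not (Lemma \ref{reciprocity}). We freeze
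the character sum by splitting the moduli into residue classes, and seek no
cancellation from it. The remaining phase $e(\lambda/q_1q_2)$ is bilinear in
$1/q_1$ and $1/q_2$, so the double large sieve applies, and this saves enough.

The other ingredients are borrowed. The mean value in Lemma \ref{dual}, with the
numerator $k$ held fixed, is essentially the one studied in \cite{DLY}. Duality
followed by Poisson summation comes from \cite{ALM}, and reciprocity is used to
lower the modulus in both \cite{Pa} and \cite{DLY}. Taking denominators below
the square root of the length is Munshi's conductor lowering \cite{Mu}. Rational
approximation followed by Voronoi summation appears in the work of Jutila
\cite{Ju} and, for $\mathrm{GL}(3)$, of Miller \cite{Mi}. Additive and
multiplicative mean squares are compared in \cite{MRT}. Our passage to short
intervals plays the same role as the linearization of the phase in \cite{PP}.
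The double large sieve, and the idea of attaching a matrix to a pair of
fractions, are taken from Bombieri and Iwaniec \cite{BI}.

\subsection{Notations}
We fix $0<\varepsilon<1/100$, take $T$ large, and put $P=T^\varepsilon$. The
letter $B$ stands for any fixed positive number, and \emph{negligible} means
$O(T^{-B})$ for every $B$. Implied constants may depend on $F,\varepsilon,B$,
except that the one in $T^{O(\varepsilon)}$ is absolute. We write $n\sim X$ for
$X\le n<2X$, $\|b\|$ for the $\ell^2$-norm of a sequence, $\tau$ for the divisor
function, and $\widetilde\psi(s)=\int_0^\infty\psi(x)x^{s-1}dx$. Finally,
$e(x)=e^{2\pi ix}$ and
$$S(a,n;q)=\sumstar_{h\bmod q}e\Big(\frac{a\bar h+nh}{q}\Big),$$
where the star restricts to reduced classes and $h\bar h\equiv1\bmod q$.

\section{Sketch of the proof}
This section is only a guide and is not used later. The critical case is a
Dirichlet polynomial of length $N=T^{3/2}$. Locally $n^{-it}$ behaves like
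$e(n\theta)$ with $|\theta|\approx T^{-1/2}$. We approximate $\theta$ by $k/q$,
where typically $|k|\approx K$ and $q\approx Q=KT^{1/2}$, for a parameter $K$.
After the Voronoi formula we face
$$\sum_{k\approx K}\sum_{q\approx Q}\frac1q\int_{-Y}^{Y}
\Big|\sum_{n\approx X}\frac{A(n,1)}{\sqrt n}S(\bar k,n;q)n^{iy}\Big|^2dy,
\qquad Y=\frac{T^{1/2}}{K^2},\quad X=\frac{T^{3/2}}{K^3}.$$
The $y$-integral confines $n$ to an interval of length $X/Y$ around a point
$x\approx X$. We fix $k$, apply duality, and use Poisson summation in $n$. The
dual variable satisfies $|m|\ll K^3$, and the diagonal $m=0$ contributes
$KX=T^{3/2}/K^2$.

The off-diagonal is trivially $KT^{3/2}$. It consists of bilinear forms
$$\sum_{q_1,q_2\approx Q}b_{q_1}\overline{b_{q_2}}\,\fC(km;q_1,q_2)\,
e\Big(\frac{mx}{q_1q_2}\Big),$$
in which $\fC$ has period $|km|\approx K^4$ and the last phase has size $Y$. On
each pair of residue classes we use the double large sieve, and so we save
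$$\frac{Q}{K^4Y^{1/2}+QY^{-1/2}}\approx\frac{T^{1/4}}{K^2}.$$
The total is $T^{3/2}/K^2+K^3T^{5/4}$, which is of size $T^{7/5}$ for
$K=T^{1/20}$.

\section{Preliminaries}
\subsection{Maass forms for $\mathrm{SL}(3,\bz)$}
For the following facts see \cite{Gf} or \cite[\S\S1--2]{Mu}. The Langlands
parameters of $F$ satisfy $\alpha_1+\alpha_2+\alpha_3=0$ and
$|\Re\alpha_j|<1/2$. We have $A(n,d)=\overline{A(d,n)}$, and Rankin--Selberg
theory gives
\begin{equation}\label{RS}
\sum_{d^2n\le x}|A(n,d)|^2\ll x^{1+\varepsilon}.
\end{equation}

\subsection{Approximate functional equation}
Put $G(s)=\pi^{-3s/2}\prod_j\Gamma(\frac{s-\alpha_j}2)$. On the critical line
the two sums in \cite[Theorem 5.3]{IK} are complex conjugates, so
\begin{equation}\label{AFE}
|L(F,1/2+it)|\le2\Big|\sum_{n\ge1}\frac{A(1,n)}{n^{1/2+it}}V_t(n)\Big|,
\end{equation}
where, for any fixed $\sigma>0$,
$$V_t(x)=\frac1{2\pi i}\int_{(\sigma)}\frac{G(1/2+it+z)}{G(1/2+it)}
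x^{-z}e^{z^2}\frac{dz}z.$$
For $T\le t\le2T$ the quotient is $\ll T^{3\sigma/2}e^{O(|z|)}$ by Stirling's
formula. In particular $V_t(x)\ll(T^{3/2}/x)^B$.

\subsection{Voronoi summation formula}
Let $\gamma_\pm=\gamma_0\mp i\gamma_1$, where
$$\gamma_\ell(s)=\frac{\pi^{3s-3/2}}2\prod_{j=1}^3
\frac{\Gamma\big((1-s+\alpha_j+\ell)/2\big)}{\Gamma\big((s-\alpha_j+\ell)/2\big)}.$$
The poles of $\gamma_\pm$ lie in $\Re s>1/2$ and have bounded imaginary part.
For bounded $\sigma$, Stirling's formula gives
\begin{equation}\label{stirling}
\gamma_\pm(\sigma+iv)\ll(1+|v|)^{3/2-3\sigma}
\qquad\text{if $\sigma\le1/2$ or $|v|$ is large.}
\end{equation}
The next formula is due to Miller and Schmid \cite{MS}. We quote it from
\cite[\S2]{Mu}, with $s$ replaced by $-s$.

\begin{lemma}\label{voronoi}
For $\psi\in C_c^\infty(0,\infty)$, $c\ge1$ and $(k,c)=1$,
\begin{multline*}
\sum_{n\ge1}A(1,n)e\Big(\frac{kn}c\Big)\psi(n)\\
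=\sum_\pm\sum_{dq=c}\sum_{n\ge1}\frac{qA(n,d)}nS(\bar k,\pm n;q)\,
\frac1{2\pi i}\int_{(1/2)}\gamma_\pm(s)\widetilde\psi(s)
\Big(\frac n{dq^3}\Big)^sds.
\end{multline*}
\end{lemma}

\subsection{Two classical inequalities}
The first is \cite[Theorem 1]{Ga}. The second is the one-dimensional case of
\cite[Lemma 2.4]{BI}; see also \cite[Chapter 7]{IK}.

\begin{lemma}[Gallagher]\label{gallagher}
For a finitely supported sequence $(a_n)$ and $Y\ge1$,
$$\int_{-Y}^Y\Big|\sum_na_nn^{iy}\Big|^2dy\ll
Y^2\int_0^\infty\Big|\sum_{x<n\le xe^{1/Y}}a_n\Big|^2\frac{dx}x.$$
\end{lemma}

\begin{lemma}[Double large sieve]\label{DLS}
Let $R\ge1$, and take finitely many points $x_i\in[-1,1]$ and $y_j\in[-R,R]$.
Suppose that each interval of length $1/R$ contains at most $\nu$ of the $x_i$,
and each interval of length $1$ at most $\nu$ of the $y_j$. Then, for all
complex $b_i,b_j'$,
$$\sum_{i,j}b_ib_j'\,e(x_iy_j)\ll\nu R^{1/2}\|b\|\,\|b'\|.$$
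\end{lemma}

\section{Setting up for the Voronoi formula}
\subsection{Restricting the range of $n$}
Choose a smooth $w_0$ supported in $[1/2,2]$ with $\sum_{j\ge0}w_0(x/2^j)=1$ for
$x\ge1$, and let $w(x)=x^{-\varepsilon}w_0(x)$. For $N=2^j$ put
$$D(t,\theta)=\sum_n\frac{A(1,n)e(n\theta)}{n^{1/2+it}}\,w\Big(\frac nN\Big).$$
Insert the partition of unity in \eqref{AFE}. The pieces with
$N>T^{3/2+\varepsilon}$ are negligible. In the others, write $V_t$ as an
integral over $z=\varepsilon+iv$, in which the part $|v|>T/2$ is negligible.
Cauchy's inequality then gives
\begin{equation}\label{reduction}
M_F(T)\ll1+T^{O(\varepsilon)}\max_{N\le T^{3/2+\varepsilon}}
\int_{T/2}^{3T}|D(t,0)|^2dt.
\end{equation}
For $N\le T$ the integral is $O(T^{1+\varepsilon})$, by \eqref{RS} and the mean
value theorem \cite[Theorem 9.1]{IK}. From now on,
\begin{equation}\label{Q}
T<N\le T^{3/2+\varepsilon},\qquad Q=N^{1/2}T^{-1/5}.
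\end{equation}
Note that $Q\ge1$, $N/Q^2=T^{2/5}$ and $1/Q=o(T/N)$.

\subsection{Dissecting the integral}
\begin{lemma}\label{farey}
We have $\int_{T/2}^{3T}|D(t,0)|^2dt\ll1+\fM$, where
$$\fM=\sum_{c\le Q}\ \sum_{\substack{0<|k|\le4cT/N\\(k,c)=1}}\
\int_{|y|\le20N/(cQ)}|D(y,k/c)|^2dy.$$
\end{lemma}

\begin{proof}
Let $U$ be smooth and real, supported in $[1/3,3]$ and equal to $1$ on
$[1/2,2]$. Put
$$E(\theta)=\sum_nA(1,n)e(n\theta)w\Big(\frac nN\Big),\qquad
\cK(t,\beta)=\int_0^\infty U\Big(\frac xN\Big)x^{-1/2-it}e(-\beta x)\,dx.$$
Fourier inversion for $U(x/N)x^{-1/2-it}$ and Mellin inversion for
$U(x/N)e(\beta x)$ give
\begin{equation}\label{inversion}
D(t,0)=\int_\br\cK(t,\theta)E(\theta)\,d\theta,\qquad
E(\theta+\beta)=\frac1{2\pi}\int_\br\overline{\cK(y,\beta)}D(y,\theta)\,dy.
\end{equation}
The operator with kernel $\cK$ is a Fourier transform, followed by
multiplication by $U(x/N)$, followed by a Mellin transform on the line
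$\Re s=1/2$. By Plancherel's theorem, it and its adjoint have norm $O(1)$ on
$L^2(\br)$. Moreover $2<2\pi x/N<19$ on the support of $U(x/N)$, so repeated
integration by parts gives
$$\cK(t,\beta)\ll N^{1/2}(1+|t|+N|\beta|)^{-B}\qquad
\text{unless }N|\beta|<|t|<20N|\beta|.$$

Thus for $T/2\le t\le3T$ we may restrict the first integral in
\eqref{inversion} to the set $I=\{\theta:T/40\le N|\theta|\le3T\}$, with
negligible error. Likewise, for $c\le Q$ and $|\beta|\le1/(cQ)$ we may restrict
the second to $|y|\le20N/(cQ)$, because $N/(cQ)\ge T^{2/5}$. The $L^2$ bounds
now give
\begin{align*}
\int_{T/2}^{3T}|D(t,0)|^2dt&\ll1+\int_I|E(\theta)|^2d\theta,\\
\int_{|\beta|\le1/(cQ)}|E(k/c+\beta)|^2d\beta&\ll
T^{-B}+\int_{|y|\le20N/(cQ)}|D(y,k/c)|^2dy.
\end{align*}
By Dirichlet's theorem, each $\theta\in I$ has the form $k/c+\beta$ with
$(k,c)=1$, $c\le Q$ and $|\beta|\le1/(cQ)$. Since $1/Q=o(T/N)$, we must have
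$0<|k|\le4cT/N$. Summing over these fractions proves the lemma.
\end{proof}

\section{Applying the Voronoi formula}
Take $\psi(x)=w(x/N)x^{-1/2-iy}$ in Lemma \ref{voronoi} and write
$s=1/2+iy+z$, so that $\widetilde\psi(s)=N^z\widetilde w(z)$. As
$S(\bar k,\pm n;q)=S(\pm\bar k,n;q)$, we get
\begin{equation}\label{aftervoronoi}
D(y,k/c)=\sum_\pm\sum_{dq=c}\sum_{n\ge1}
\frac{A(n,d)S(\pm\bar k,n;q)}{\sqrt{dnq}}
\Big(\frac n{dq^3}\Big)^{iy}W_y^\pm\Big(\frac{nN}{dq^3}\Big),
\end{equation}
where
\begin{equation}\label{W}
W_y^\pm(\xi)=\frac1{2\pi i}\int_{(0)}\gamma_\pm(1/2+iy+z)\widetilde w(z)\xi^zdz.
\end{equation}
We only need to know where this weight is small.

\begin{lemma}\label{weight}
For $\xi>0$ and $y\in\br$,
$$W_y^\pm(\xi)\ll\Big(\frac{(1+|y|)^3}\xi\Big)^B\qquad\text{and}\qquad
W_y^\pm(\xi)\ll\Big(\frac{1+\xi}{(1+|y|)^3}\Big)^B.$$
\end{lemma}

\begin{proof}
The function $\widetilde w$ is entire and decays rapidly in vertical strips. For
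the first bound, move the contour to $\Re z=-B$ and use \eqref{stirling}. The
second is clear from \eqref{W} if $y$ is bounded. If $|y|$ is large, push the
segment $|\Im z|\le|y|/2$ to $\Re z=B$, which crosses no pole. By
\eqref{stirling} the new vertical segment contributes $O(\xi^B|y|^{-3B})$. On
the rest of the contour we have $\gamma_\pm\ll1$, $|\xi^z|\le(1+\xi)^B$ and
$|\Im z|\ge|y|/2$, so the decay of $\widetilde w$ suffices.
\end{proof}

Call $(d,C,X)$ \emph{admissible} if $d$ is a positive integer,
$C,X\in\{1,2,4,\dots\}$, and
\begin{equation}\label{admissible}
dC\le Q,\qquad d^2X\le PN^2/Q^3.
\end{equation}
For such a triple, put
\begin{equation}\label{Y}
Y=2P\Big(1+\frac{(XN/d)^{1/3}}C\Big)
\end{equation}
and
$$\cM_k(d,C,X)=\sum_{\substack{q\sim C\\(q,k)=1}}\frac1q\int_{-Y}^Y
\Big|\sum_{n\sim X}\frac{A(n,d)}{\sqrt{dn}}S(\bar k,n;q)n^{iy}\Big|^2dy.$$

\begin{lemma}\label{dual}
We have
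$$\fM\ll1+T^\varepsilon\sum_{(d,C,X)\ \mathrm{admissible}}\ \
\sum_{0<|k|\le8dCT/N}\cM_k(d,C,X).$$
\end{lemma}

\begin{proof}
For each sign and each factorization $dq=c$ in \eqref{aftervoronoi}, let $C$ be
the power of $2$ with $q\sim C$, and cut the $n$-sum into dyadic blocks
$n\sim X$. The argument of $W_y^\pm$ is $\xi=d^2nN/c^3$. Since
$1+|y|\ll N/(cQ)$ in $\fM$, we have $(1+|y|)^3/\xi\ll N^2/(Q^3d^2n)$. So by the
first bound of Lemma \ref{weight}, the blocks which are not admissible are
negligible in total. There remain $O(\tau(c)\log T)$ blocks, and we separate
them by Cauchy's inequality.

In an admissible block $1+\xi\ll(Y/P)^3$. By the second bound of Lemma
\ref{weight}, the block is negligible unless $|y|\le Y/2$. In that range insert
\eqref{W} with $z=iv$, and discard the negligible part $|v|>Y/2$. As
$\gamma_\pm\ll1$ on $\Re s=1/2$, what is left of the block is
$$\ll\frac1{\sqrt q}\int_{|v|\le Y/2}|\widetilde w(iv)|\,
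\Big|\sum_{n\sim X}\frac{A(n,d)}{\sqrt{dn}}S(\pm\bar k,n;q)n^{i(y+v)}\Big|\,dv.$$
Square this, apply Cauchy's inequality in $v$, and integrate over $y$. Finally
sum over $c=dq<2dC$ and over $k$, absorbing the sign into $k$.
\end{proof}

\section{Duality and the diagonal}
By Lemma \ref{gallagher}, we can bound $\cM_k$ through sums over short
intervals. For these we prove the following large sieve inequality.

\begin{lemma}\label{sieve}
Let $k\ne0$ be an integer, let $C,L\ge1$ and $x\ge0$, and put
$$Z=1+\frac xL,\qquad \Delta=L+\frac{|k|C^3Z^{1/2}}L+\frac{C^2}{Z^{1/2}}.$$
For any complex sequence $(a_n)$ supported on $|n-x|\le L$,
$$\sum_{\substack{q\sim C\\(q,k)=1}}\frac1q
\Big|\sum_na_nS(\bar k,n;q)\Big|^2\ll C^\varepsilon\Delta\|a\|^2.$$
\end{lemma}

The proof takes up this section and the next.

\subsection{Poisson summation in $n$}
Let $\phi(v)=(\sin v/v)^2$, so that $\phi\ge0$ and $\phi\gg1$ on $[-1,1]$. A
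matrix and its transpose have the same norm. It is therefore enough to prove
\begin{equation}\label{goal}
\Sigma:=\sum_{n\in\bz}\phi\Big(\frac{n-x}L\Big)
\Big|\sum_qb_qS(\bar k,n;q)\Big|^2\ll C^{1+\varepsilon}\Delta
\end{equation}
whenever $\|b\|=1$ and $b$ is supported on $q\sim C$, $(q,k)=1$. Poisson
summation gives
$$\sum_{n\in\bz}\phi\Big(\frac{n-x}L\Big)e(n\theta)=\sum_{j\in\bz}\Phi(\theta+j),
\qquad\Phi(\theta)=L\int_\br\phi(v)e\big((x+Lv)\theta\big)dv,$$
and $\Phi(\theta)=0$ for $|\theta|\ge1/(\pi L)$. Open the square and the two
Kloosterman sums in \eqref{goal}. Use this formula with
$\theta=h_1/q_1-h_2/q_2$, write $\theta+j=m/(q_1q_2)$, and replace $h_i$ by
$\bar kh_i$. With $M=2C^2/L$, the result is
\begin{equation}\label{poisson}
\Sigma=L\sum_{|m|\le M}\int_\br\phi(v)\sum_{q_1,q_2}b_{q_1}\overline{b_{q_2}}\,
\fC(km;q_1,q_2)\,e\Big(\frac{m(x+Lv)}{q_1q_2}\Big)dv,
\end{equation}
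where
$$\fC(r;q_1,q_2)=\underset{h_1q_2-h_2q_1\equiv r\bmod q_1q_2}
{\sumstar_{h_1\bmod q_1}\ \sumstar_{h_2\bmod q_2}}
e\Big(\frac{\bar h_1}{q_1}-\frac{\bar h_2}{q_2}\Big).$$

\subsection{Diagonal}
For $m=0$ the congruence says that the reduced fractions $h_1/q_1$ and $h_2/q_2$
agree modulo $1$. This forces $q_1=q_2$ and $h_1\equiv h_2$. Hence $m=0$
contributes $O(CL)$ to $\Sigma$, which is acceptable in \eqref{goal}.

\section{Off-diagonal}
\subsection{The character sum}
\begin{lemma}\label{reciprocity}
For all integers $q_1,q_2\ge1$ and $r\ne0$,
$$\fC(r;q_1,q_2)=e\Big(\frac{q_1}{rq_2}+\frac{q_2}{rq_1}\Big)
\sum_{\ell\mid q_1}\mu(\ell)
\sumstar_{\substack{u\bmod r\\q_2\equiv uq_1\bmod\ell r}}
e\Big(-\frac{u+\bar u}r\Big).$$
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of reduced classes $u\bmod r$ for which
$(q_2-uq_1)/r$ is an integer coprime to $q_1$. By M\"obius inversion, the double
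sum on the right equals $\sum_{u\in\mathcal U}e(-(u+\bar u)/r)$. We match its
terms with those of $\fC$.

Given a pair $(h_1,h_2)$ occurring in $\fC$, choose representatives with
$h_1q_2-h_2q_1=r$, and complete them to matrices
$$g_i=\begin{pmatrix}p_i&*\\q_i&h_i\end{pmatrix}\in\mathrm{SL}(2,\bz).
\qquad\text{Then}\qquad
g:=g_2g_1^{-1}=\begin{pmatrix}u'&*\\r&u\end{pmatrix}$$
for some integers $u,u'$. We have $p_i\equiv\bar h_i\bmod q_i$ and
$uu'\equiv1\bmod r$. The lower left entries of $g_2=gg_1$ and $g_1=g^{-1}g_2$
give
\begin{equation}\label{entries}
q_2=rp_1+uq_1,\qquad q_1=-rp_2+u'q_2.
\end{equation}
Hence $u\in\mathcal U$, and
$$\frac{p_1}{q_1}-\frac{p_2}{q_2}
=\frac{q_1}{rq_2}+\frac{q_2}{rq_1}-\frac{u+u'}r.$$
By \eqref{entries}, $p_1\bmod q_1$ and $u\bmod r$ determine each other, and so
do $p_2\bmod q_2$ and $u'\bmod r$. So $(h_1,h_2)\mapsto u$ is a well-defined
injection into $\mathcal U$.

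It is also surjective. Given $u\in\mathcal U$, put $p_1=(q_2-uq_1)/r$. Choose
$g_1\in\mathrm{SL}(2,\bz)$ with first column $(p_1,q_1)$ and
$g\in\mathrm{SL}(2,\bz)$ with second row $(r,u)$. Then $g_2=gg_1$ has lower left
entry $q_2$, and the lower right entries of $g_1$ and $g_2$ form a pair which is
mapped to $u$.
\end{proof}

\subsection{The sum over $q_1$ and $q_2$}
\begin{lemma}\label{bilinear}
Let $r\ne0$ be an integer, $\lambda\in\br$ and $R=1+|\lambda|/C^2$. If $b$ is
supported on $q\sim C$ and $\|b\|=1$, then
$$\sum_{q_1,q_2}b_{q_1}\overline{b_{q_2}}\,\fC(r;q_1,q_2)\,
e\Big(\frac\lambda{q_1q_2}\Big)
\ll C^\varepsilon\Big(|r|R^{1/2}+\frac C{R^{1/2}}\Big).$$
\end{lemma}

\begin{proof}
Let $\cQ_1,\cQ_2$ be sets of integers $q\sim C$, each contained in a single
class modulo $r$. Put $\nu=1+C/(|r|R)$. We claim that
\begin{multline}\label{oneclass}
\sum_{q_1\in\cQ_1}\sum_{q_2\in\cQ_2}b_{q_1}\overline{b_{q_2}}\,
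e\Big(\frac{q_1}{rq_2}+\frac{q_2}{rq_1}\Big)e\Big(\frac\lambda{q_1q_2}\Big)\\
\ll\nu R^{1/2}\Big(\sum_{q\in\cQ_1}|b_q|^2\Big)^{1/2}
\Big(\sum_{q\in\cQ_2}|b_q|^2\Big)^{1/2}.
\end{multline}
By Taylor expansion, the first exponential is
$\sum_{j\in\bz}\omega_j(q_1/q_2)^j$ with $\sum_j2^{|j|}|\omega_j|\le e^{8\pi}$.
Absorbing $(q_1/C)^j$ and $(q_2/C)^{-j}$ into the two coefficient sequences
costs at most $2^{|j|}$, so we may ignore this exponential. Now apply Lemma
\ref{DLS} to the points $C/q_1\in[-1,1]$ and $\lambda/(Cq_2)\in[-R,R]$.
Confining the first to an interval of length $1/R$, or the second to an interval
of length $1$, confines $q_i\sim C$ to an interval of length $O(C/R)$. Such an
interval holds $O(\nu)$ elements of $\cQ_i$, and \eqref{oneclass} follows.

Insert Lemma \ref{reciprocity} in the sum to be estimated, and fix $\ell$ and
$u$. The conditions $\ell\mid q_1$ and $q_2\equiv uq_1\bmod\ell r$ say that
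$$q_1\equiv\ell h,\qquad q_2\equiv\ell uh\pmod{\ell r}$$
for a unique $h\bmod r$. Apply \eqref{oneclass} for each $h$. As $h\mapsto uh$
permutes the classes modulo $r$, Cauchy's inequality bounds the sum over $h$ by
$O(\nu R^{1/2}\sum_{q\equiv0\,(\ell)}|b_q|^2)$. There are at most $|r|$ values
of $u$, and summing over $\ell$ produces
$\sum_q\tau(q)|b_q|^2\ll C^\varepsilon$. The total is
$O(C^\varepsilon|r|\nu R^{1/2})$, as required.
\end{proof}

\subsection{The sum over $m$}
For $m\ne0$ in \eqref{poisson}, use Lemma \ref{bilinear} with $r=km$ and
$\lambda=m(x+Lv)$. Then $R=1+2(|m|/M)\,|v+x/L|$, and so
$$\frac{|m|}M\cdot\frac Z{1+|v|}\le R\le2Z(1+|v|).$$
Since $\phi(v)(1+|v|)^{1/2}$ is integrable, these terms contribute
\begin{align*}
&\ll C^\varepsilon L\sum_{0<|m|\le M}
\Big(|km|Z^{1/2}+\frac{CM^{1/2}}{|m|^{1/2}Z^{1/2}}\Big)\\
&\ll C^\varepsilon L\Big(|k|M^2Z^{1/2}+\frac{CM}{Z^{1/2}}\Big)
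\ll C^{1+\varepsilon}\Big(\frac{|k|C^3Z^{1/2}}L+\frac{C^2}{Z^{1/2}}\Big).
\end{align*}
This proves \eqref{goal}, and with it Lemma \ref{sieve}.\qed

\section{Proof of Theorem \ref{main}}
Let $(d,C,X)$ be admissible. With $Y$ as in \eqref{Y}, we choose
$$L=4CY=8P\big(C+(XN/d)^{1/3}\big).$$
By \eqref{admissible} and $Q^2\le N$,
\begin{equation}\label{sizes}
X\le CY^2,\qquad L\ll\frac{P^2N}{dQ},\qquad L^3\ll P^3N(L+X).
\end{equation}
Indeed, the first holds because $X^{1/3}\le P^{1/3}(N/d)^{2/3}/C$. The second
holds because $C\le N/(dQ)$ and $(XN/d)^{1/3}\le P^{1/3}N/(dQ)$. The third holds
because $C^3\le NL$.

Apply Lemma \ref{gallagher} to the $y$-integral in $\cM_k(d,C,X)$. Only
$X/3\le x\le2X$ contribute, and then the interval $(x,xe^{1/Y}]$ has length at
most $4X/Y\le L$. So Lemma \ref{sieve} applies for each $x$, with
$Z\asymp(L+X)/L\ll Y$. A given $n$ lies in this interval for a set of $x$ of
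measure $1/Y$ with respect to $dx/x$. Hence
$$\cM_k(d,C,X)\ll T^\varepsilon
\Big(\frac{L^2}C+|k|C^{3/2}L^{1/2}+\frac{CL^{3/2}}{(L+X)^{1/2}}\Big)
\sum_{n\sim X}\frac{|A(n,d)|^2}{dn},$$
where the three terms in brackets bound the three terms of $Y\Delta$. By
\eqref{sizes} and $C\le Q/d$, the bracket is
$$\ll P^4\Big(\frac{N^2}{d^2CQ^2}+\frac{|k|QN^{1/2}}d\Big).$$
Its sum over $0<|k|\le8dCT/N\le8QT/N$ is therefore
$$\ll\frac{P^4}d\Big(\frac{NT}{Q^2}+\frac{Q^3T^2}{N^{3/2}}\Big)
=\frac{2P^4T^{7/5}}d,$$
by the choice of $Q$ in \eqref{Q}. There are $O(\log T)$ values of $C$. So Lemma
\ref{dual} and \eqref{RS} give
$$\fM\ll T^{7/5+O(\varepsilon)}\sum_{d^2n\le2PN^2/Q^3}\frac{|A(n,d)|^2}{d^2n}
\ll T^{7/5+O(\varepsilon)}.$$
By Lemma \ref{farey} and \eqref{reduction}, $M_F(T)\ll T^{7/5+O(\varepsilon)}$.
Since $\varepsilon$ may be taken arbitrarily small, Theorem \ref{main}
follows.\qed

\end{document}
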